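# Soliton capture and pair creation in modulationally unstable media

Claude

*Autonomous unpublished manuscript*

**Abstract.** The collision between a soliton and the oscillatory wedge produced by modulational instability is analyzed for the focusing nonlinear Schrödinger equation. Known asymptotic results keep the initial position of the soliton fixed as $t\to\infty$, and therefore describe only the outcome of the collision. Here asymptotic formulae are proved that are uniform in this position, for compactly supported disturbances of any size and with any discrete spectrum. They yield the world line of the soliton through the wedge. In the pure transmission and trapping regimes this is one curve. In the mixed regimes there are two disjoint curves: the incident soliton is captured, and the outgoing soliton belongs to a pair created inside the wedge. The wake is shown to consist of two solitons, whose separation is at first proportional to the launch distance and eventually grows like $\log t$.

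**Introduction.** A constant wave in a focusing medium is unstable to long-wavelength perturbations. This effect, modulational instability, occurs in water waves, optics, plasmas and condensates, and its standard model is the focusing nonlinear Schrödinger (NLS) equation [1]. For localized perturbations, modulation theory predicts an expanding region of modulated elliptic oscillations [2]. Biondini and Mantzavinos [3] established the formation of this "wedge" in the absence of solitons, using the inverse scattering transform (IST) [4] and nonlinear steepest descent [5]. Its edges were recently resolved in [6].

Biondini, Li and Mantzavinos [7] asked what happens when a soliton hits the wedge. They found that it is transmitted or trapped, depending on its eigenvalue, and that in two mixed regimes a "wake" appears as well. Detailed asymptotic formulae followed in [8].

Both works fix the initial position of the soliton and let $t\to\infty$ along rays. In that limit the whole collision shrinks to the vertex of the wedge. One learns which objects emerge, but not how they are related to the one that came in.

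The purpose of this work is to describe the collision itself. We obtain asymptotics that are uniform in the norming constant, and hence in the launch distance. They confirm the outgoing velocities of [7], but they change the picture of the mixed regimes. There the incident soliton does not get through the wedge, even when an identical soliton leaves on the other side. The results are stated first, and the proofs are in the Appendix.

**NLS, disturbances and solitons.** We scale the background amplitude to one:

$$iq_t+q_{xx}+2(|q|^2-1)q=0. \tag{1}$$

The Lax pair is

$$\phi_x=(ik\sigma_3+Q)\phi,\qquad \phi_t=\big(-2ik^2\sigma_3+i\sigma_3(Q_x-Q^2-I)-2kQ\big)\phi,$$

with $Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}$. Let $\lambda=(k^2+1)^{1/2}\sim k$ have its cut on $\mathcal I=i[-1,1]$. Put $\xi=x/t$, $\Theta=\lambda(\xi-2k)$ and $F^*(k)=\overline{F(\bar k)}$.

The *disturbance* $u$ is the global solution of (1), provided by the IST [9], with $u(x,0)-1\in C_0^\infty(-R,R)$. Its Jost matrices $(f,\tilde f)$ and $(\tilde g,g)$ solve the Lax pair. At $t=0$ they equal $E(k)e^{i\lambda x\sigma_3}$ for $x\ge R$ and $x\le -R$ respectively, where $E=((k+i)/(k-i))^{\sigma_1/4}$. They are analytic off $\mathcal I$, have determinant one, and satisfy

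$$g=A\tilde f+Bf,\qquad f=A\tilde g+B^*g,\qquad \tilde f=A^*g-B\tilde g,\qquad AA^*+BB^*=1. \tag{2}$$

We assume only that the reflection coefficient $B/A$ does not vanish identically. Eigenvalues, spectral singularities and zeros of $B$ are all allowed.

As in [7], we add a soliton by prescribing an eigenvalue $k_o$ and a norming constant $c\neq0$ while keeping the reflection coefficient. We take $k_o$ in the open first quadrant, with $A(k_o)\ne0$. The free soliton has decay rate $2\kappa$ and velocity $V_o$, where

$$\kappa=\operatorname{Im}\lambda(k_o),\qquad V_o=2\operatorname{Im}\big(k_o\lambda(k_o)\big)/\kappa .$$

The new solution is given by a double commutation formula (cf. [10]). For $\mu\in\mathbb C$ and $\phi\in\mathbb C^2\setminus\{0\}$, let

$$\mathcal F(\mu,\phi)=-2i\,\frac{\bar\mu\phi_1^2+\mu\bar\phi_2^2-2in\phi_1\bar\phi_2}{|\mu|^2+n^2},\qquad n=\frac{|\phi|^2}{2\operatorname{Im}k_o}. \tag{3}$$

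Then

$$q=u+\mathcal F(1/c-m,\,f),\qquad m=\det(f,f'), \tag{4}$$

where $f$ and $f'=\partial_kf$ are evaluated at $k_o$. We write $u_\infty$ for (4) with $1/c=0$.

Set $|c|=e^{-2\kappa L}$. As $L\to\infty$, uniformly in $x$,

$$q(x,0)=u(x,0)+\big(q_{\rm sol}(x)-1\big)+O(Le^{-\kappa L}), \tag{5}$$

where $q_{\rm sol}$ is the free soliton [11] centered at $x=-L+O(1)$. Thus $L$ is the launch distance.

**Phase function and velocities.** The wedge is $|\xi|<\xi_o=4\sqrt2$. For $0<\xi<\xi_o$ the relevant phase is the Abelian integral $h(k,\xi)$ of [3], defined by $h(i,\xi)=0$ and

$$\partial_kh=-4(k-s)(k-\alpha)(k-\bar\alpha)/\gamma,\qquad \gamma^2=(k^2+1)(k-\alpha)(k-\bar\alpha), \tag{6}$$

with $\gamma\sim k^2$. The parameters $\alpha=a+ib$ and $s\in\mathbb R$ solve the modulation equations

$$\xi=4(a+s),\qquad 2as=1-b^2,\qquad \oint_{\mathcal I}dh=0. \tag{7}$$

The cuts are $\mathcal I$ and the *band*, which is the arc from $\bar\alpha$ through $s$ to $\alpha$ on which $\operatorname{Im}h=0$.

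We put $h=\Theta$ for $\xi\ge\xi_o$, $h=-2(k^2+1)$ for $\xi=0$, and $h(k,\xi)=\overline{h(-\bar k,-\xi)}$ for $\xi<0$. The collision is governed by the single function

$$H(\xi)=\operatorname{Im}h(k_o,\xi),\qquad \xi\in\mathbb R .$$

Outside the wedge, $H=\kappa(\xi-V_o)$.

The point $\alpha(\xi)$ traces an arc from $i$ to $1/\sqrt2$. We assume throughout that $k_o$ is not on this arc. Let $D_w$ be the bounded part of the quadrant that the arc cuts off. It comprises the mixed regimes $D_2^-$ and $D_3$ of [7].

**Theorem 1.** *The function $H$ is continuous. It is $C^1$ except possibly at $0$ and at the point $\xi_w$ below.*

*(i) $H$ changes sign exactly once, at a point $V>0$ with $H'(V)>0$. If $V_o\ge\xi_o$ then $V=V_o$, and otherwise $V<V_o$.*

*(ii) If $k_o\notin D_w$, there is no other zero. If $k_o\in D_w$, there is exactly one other zero $\xi_w$. It satisfies $0<\xi_w<\min(V,\xi_o)$, and*

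$$H=-\eta|\xi-\xi_w|+O(|\xi-\xi_w|^2),\qquad \eta=\frac{2|\operatorname{Im}\gamma(k_o)|}{\xi_w-2a}>0 .$$

The number of zeros is the one reported in [7,8], and the inequality $V<V_o$ was observed numerically in [7]. What matters below is that $H$ is negative on *both* sides of the wake velocity $\xi_w$.

**Solitons and uniform asymptotics.** The Appendix constructs a real phase $\chi$, a matrix $W(k)$ and a scalar $d(\xi)\ne0$, all independent of $c$. The function $u_{\rm mod}=-2i\lim_{k\to\infty}kW_{12}$ equals $1$ outside the wedge and is the modulated elliptic wave of [3] inside it. With $w$ the first column of $W$, define

$$\mathcal S(\zeta)=\mathcal F\big(1/\zeta-\det(w,\partial_kw),\,w\big)\big|_{k=k_o}.$$

**Theorem 2.** *There is a finite set $\Xi\supset\{0,\pm\xi_o\}$, depending only on $u$, such that as $t\to\infty$*

$$q=e^{-2i\chi}\big(u_{\rm mod}+\mathcal S(\zeta)\big)+O(t^{-1/2}),\qquad \zeta=c\,d^2e^{2ith(k_o,\xi)}. \tag{8}$$

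*The error is uniform for all $c\in\mathbb C\setminus\{0\}$ and for $\xi$ in compact subsets of $\mathbb R\setminus(\Xi\cup\{\xi_w\})$.*

One has $\mathcal S(\zeta)=O(|\zeta|)$ and $\mathcal S(\zeta)-\mathcal S(\infty)=O(1/|\zeta|)$. Moreover, $u_{\rm mod}+\mathcal S(\infty)$ is the same background wave with shifted phases. Hence (8) describes a soliton on the local background, centered where $|\zeta|=1$.

**World lines.** The incident soliton must cross exceptional rays, in particular the left edge and the center of the wedge. The next result holds on those rays too. Put $(x,t)=L(X,T)$ and

$$\mathcal G(X,T)=-\kappa-T\,H(X/T).$$

**Theorem 3.** *Let $|c|=e^{-2\kappa L}$ and $L\to\infty$.*

*(i) Locally uniformly in $\{T>0,\ \mathcal G<0\}$, $\;|q-u|\le e^{-2L|\mathcal G|+o(L)}$.*

*(ii) Locally uniformly in $\{T>0,\ \mathcal G>0\}$, $\;|q-u_\infty|\le e^{-2L|\mathcal G|+o(L)}$.*

*(iii) In the sense of distributions on $T>0$, $\;L\,(|q|^2-|u|^2)\to4\,\partial_X^2\max(\mathcal G,0)$.*

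So the solution switches between two $L$-independent states across the *world lines* $\mathcal G=0$. By Theorem 1, these are

$$t=\frac{\kappa L}{|H(\xi)|},\qquad x=\xi t,\qquad \xi<V,\quad \xi\ne\xi_w. \tag{9}$$

By (iii), a world line carries the excess mass $4|H'(\xi)|$. Outside the wedge this equals $4\kappa$, the mass of the free soliton.

**Soliton transmission and trapping.** If $k_o\notin D_w$, then (9) is one connected curve. It starts as the free trajectory $x=V_ot-L$ and enters the wedge at $t=L/(V_o+\xi_o)$.

When $V_o>\xi_o$, it leaves the wedge along the same line $x=V_ot-L$. When $V_o<\xi_o$, it approaches the line

$$x=Vt-\frac{\kappa L\,(V-2a)}{2\operatorname{Im}\gamma(k_o)},$$

with $a$ and $\gamma$ evaluated at $\xi=V$. This gives the offset of the trapped soliton as well as its velocity.

**Capture and pair creation.** If $k_o\in D_w$, then (9) consists of two disjoint curves.

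The first, with $\xi<\xi_w$, is the world line of the incident soliton. It never reaches the ray $x=\xi_wt$, and it approaches the line $x=\xi_wt-\kappa L/\eta$. *The incident soliton is therefore captured at the wake velocity, however large $V_o$ is.*

The second curve, with $\xi_w<\xi<V$, has both of its ends at $t=+\infty$. It is absent before the time

$$t_b=\frac{\kappa L}{\max_{\xi_w\le\xi\le V}|H(\xi)|}. \tag{10}$$

*At time $t_b$ a pair of solitons is created.* The maximum is attained inside the wedge, since $H'=\kappa>0$ outside it. At that point $H'=0$, so the pair is born with zero excess mass.

One end of the second curve approaches the line $x=\xi_wt+\kappa L/\eta$. The other end is the outgoing soliton of velocity $V$. If $V_o>\xi_o$, it leaves the wedge along $x=V_ot-L$, which is the continuation of the incident trajectory. This is why the process looks like transmission from outside.

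The mechanism can be read from (8). The parameter $\zeta$ measures the exponentially small tail that runs ahead of the soliton, and $-2H(\xi)$ is its growth rate along a ray. The tail is not amplified along $\xi=\xi_w$, so the incident soliton cannot cross that ray. Beyond it the tail is amplified again, and it reaches order one at time $t_b$.

**The wake.** It remains to describe the neighborhood of $\xi_w$ for all large times. Assume $\xi_w\notin\Xi$. This excludes only finitely many curves of eigenvalues, and it implies $B(k_o)\ne0$. Let

$$\Lambda(t)=\frac1c+2it\,\frac{A(k_o)}{B(k_o)}\,\partial_kh(k_o,\xi_w),$$

where $\partial_kh\neq0$ is the boundary value from the right of the band.

**Theorem 4.** *There are $\varepsilon,C>0$ such that the following holds for large $t$, uniformly in $c$, whenever $|\xi-\xi_w|\le\varepsilon$ and $|\Lambda|\ge2$. Formula (8) is valid with*

$$\zeta=d^2e^{2ith(k_o,\xi)}/\Lambda(t)$$

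*and with error $O(t^{-1/2}+|\Lambda|^{-1/2}\log|\Lambda|)$. Moreover, $|q-u|\le Ce^{2t|H|}/|\Lambda|$.*

For $1\ll\log|\Lambda|\ll t$, the wake thus consists of *two* solitons, centered at

$$x=\xi_wt\pm\frac{\log|\Lambda(t)|}{2\eta}+O\big(1+t^{-1}\log^2|\Lambda|\big). \tag{11}$$

For $L^2\ll t\ll e^{2\kappa L}$ they move in parallel, at distance $2\kappa L/\eta+O(1)$. For fixed $c$ and $t\to\infty$ their distance is $\eta^{-1}\log t+O(1)$, as for a double-pole soliton [12], although the eigenvalue $k_o$ is simple.

On the ray $x=\xi_wt$ itself, $q-u=O(1/t)$ for fixed $c$. The description in [7,8] of the wake as one structure located on that ray therefore does not apply to the solutions (4).

**Discussion.** We have obtained the space-time history of a collision between a soliton and the wedge. In the mixed regimes, one soliton comes in and three are present at late times. The incident soliton is the rear half of the wake, and the other two are created together.

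Reading a soliton's path from a level set of a modified phase is an idea used by Girotti, Grava, Jenkins, McLaughlin and Minakov [13] for a modified Korteweg–de Vries (KdV) soliton in a gas. Soliton paths through KdV shocks are reviewed in [14], and Darboux transformations were applied to a KdV step in [15]. For the focusing NLS equation, solitons meeting a step were studied in [16]. A Hamiltonian theory for smooth backgrounds without developed instability is given in [17]. We have not found capture with pair creation, or the two-soliton wake, in these works.

The results have three limits.

- They concern the exact nonlinear superposition (4). Exponentially small changes of the data can matter at times of order $L$, so we make no claim about other data satisfying (5).
- On the finitely many rays in $\Xi$ we obtain the world lines but not the profile.
- We have not counted the folds of the curves (9), that is, the zeros of $H'$.

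## Appendix

Contours are oriented upward, and $+$ denotes the left boundary value. Put $\sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$.

**Known results used.**

(a) *Scattering* [3,4,9]. As $k\to\infty$ with $\operatorname{Im}k\ge0$,

$$fe^{-it\Theta}=e_1+O(1/k),\quad ge^{it\Theta}=e_2+O(1/k),\quad A=1+O(1/k),$$

and $B,B^*=O(k^{-1}e^{2R\operatorname{Im}k})$. The potential is $u=-2i\lim kg_1e^{it\Theta}$. Both Jost matrices obey $Y=\sigma Y^*\sigma^{-1}$ and have the jump $Y_+=Y_-(-i\sigma_1)$ on $\mathcal I$. They have at most inverse fourth-root singularities at $\pm i$. Because the support is compact, $\lambda A$ and $\lambda B$ are holomorphic on the curve $\lambda^2=k^2+1$.

(b) *Modulation equations* [3,18]. For $0<\xi<\xi_o$, system (7) has a unique solution with $a,b>0$. It is continuous in $\xi$, and $\alpha$ tends to $i$ and $1/\sqrt2$ as $\xi$ tends to $0$ and $\xi_o$. The function $h$ is real on $\mathbb R$ and at $\alpha$, and $h=\Theta+h_\infty+O(1/k)$ with $h_\infty\in\mathbb R$. One has $h_++h_-=0$ on $\mathcal I$ and $h_++h_-=\Omega\in\mathbb R$ on the band.

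(c) *Model problem* [3,18]. For every real $\varphi$ there is a unique matrix $W$, analytic off $\mathcal I$ and the band, with $W(\infty)=I$, with at most inverse fourth-root singularities at the branch points, and with jumps

$$-i\sigma_1\ \text{ on }\mathcal I,\qquad -i\sigma_1e^{-i\varphi\sigma_3}\ \text{ on the band}.$$

It is given by theta functions and has determinant one. It is bounded away from the branch points, uniformly in $\varphi$.

(d) *Local problems.* We use the Airy parametrix, with matching error $O(t^{-1})$ [19]. We also use the parabolic cylinder parametrix for the focusing cross problem at a simple real stationary point, with error $O(t^{-1/2})$ [5,20].

**Adding the soliton.** All vectors in this paragraph are evaluated at $k_o$. Let

$$G=I+\frac{Z}{k-k_o}+\frac{\sigma\bar Z\sigma^{-1}}{k-\bar k_o},\qquad Zv=p\,\det(f,v),$$

with $p\in\mathbb C^2$ to be found. The first column of $G\,(f,g/A)$ is regular at $k_o$, with value $f+mp+in\sigma\bar p$. The second column has residue $p$.

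The norming condition says that this residue is $c$ times that value. With $\mu=1/c-m$, it reads $\mu p-in\sigma\bar p=f$, so

$$p=(\bar\mu f+in\sigma\bar f)/\Delta,\qquad \Delta=|\mu|^2+n^2>0.$$

Multiplication by $G$ preserves the jumps, and the new residue condition is independent of $x$ and $t$. The usual Liouville argument shows that the dressed matrix solves the Lax pair with potential $q=u-2i(G_1)_{12}$, where $G_1=Z+\sigma\bar Z\sigma^{-1}$. This is (4).

Three properties of $\mathcal F$ follow from (3):

- (F1) $\mathcal F(z^2\mu,z\phi)=\mathcal F(\mu,\phi)$ for $z\ne0$, and $\mathcal F(\mu,e^{i\chi\sigma_3}\phi)=e^{2i\chi}\mathcal F(\mu,\phi)$ for real $\chi$.
- (F2) $|\mathcal F|\le4\operatorname{Im}k_o\;n/\sqrt{|\mu|^2+n^2}$.
- (F3) For $\phi$ in a compact set not containing $0$, the first derivatives of $\mathcal F$ are bounded uniformly in $\mu\in\mathbb C$.

The Lax equation gives $m_x=-2if_1f_2$ and $n_x=|f_2|^2-|f_1|^2$. Hence $\Delta_x/\Delta=-2i(G_1)_{11}$. The $1/k$ term of the $x$-equation for $G$ gives $\partial_x(G_1)_{11}=\frac i2(|q|^2-|u|^2)$. Therefore

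$$|q|^2-|u|^2=\partial_x^2\log\tau,\qquad \tau=|1-cm|^2+|c|^2n^2. \tag{12}$$

To prove (5), let $E_1$ be the first column of $E$. At $t=0$ and for $x\le-L/2$, relation (2) gives

$$f=Ae^{i\lambda x}\big(E_1+O(e^{2\kappa x})\big),\qquad m=A^2e^{2i\lambda x}\big(\det(E_1,E_1')+O(|x|e^{2\kappa x})\big).$$

By (F1) and (F3), $q$ is there within $O(Le^{-\kappa L})$ of the free soliton with norming constant $cA(k_o)^2$. For $x\ge-L/2$ we have $|cm|+|c|n=O(e^{-\kappa L})$, both for $u$ and for the constant background. Then (F2) finishes the proof.

**Sign chart.** Let $0<\xi<\xi_o$ and write $k=\nu+iy$. Changing the cuts changes only the sign of $\operatorname{Im}h$. So for the moment we replace the band by the segment $[\bar\alpha,\alpha]$. Then

$$\partial_kh=-4(k-s)\varrho/\lambda,\qquad \varrho=((k-a)^2+b^2)^{1/2}\sim k .$$

The numbers $\lambda$ and $\varrho$ lie in the same quadrants as $k$ and $k-a$ respectively. We find the sign of $\operatorname{Im}h$ on several segments.

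*The line $\nu=a$.* Here $\lambda_{\rm re}\lambda_{\rm im}=ay$. On the left side of the cut, for $0<y<b$,

$$\partial_y\operatorname{Im}h=4\sqrt{b^2-y^2}\;\lambda_{\rm re}\,\big(a-s+\lambda_{\rm im}^2/a\big)/|\lambda|^2 .$$

The last bracket increases with $y$, and $\operatorname{Im}h$ vanishes at both ends. Hence $s>a$, and $\operatorname{Im}h<0$ on this side. By (7),

$$1-b^2>2a^2,\qquad a<s<\sqrt2 .$$

For $y>b$, the derivative $\partial_y\operatorname{Im}h$ is a positive multiple of $y\lambda_{\rm re}+(s-a)\lambda_{\rm im}>0$. So $\operatorname{Im}h>0$ there.

In the strip $0\le\nu<a$, put $\beta_z=\arctan\frac{y-\operatorname{Im}z}{\operatorname{Re}z-\nu}$ and

$$S=2\beta_s+\beta_\alpha+\beta_{\bar\alpha}+\arg(k^2+1).$$

Then $\arg\partial_kh=\pi-S/2$. So $\partial_\nu\operatorname{Im}h$ has the sign of $\sin(S/2)$, and $\partial_y\operatorname{Im}h$ has the sign of $-\cos(S/2)$.

*The right side of $\mathcal I$.* Here $S$ increases from $0$ and stays below $2\pi$. Since $\operatorname{Im}h$ vanishes at $y=0$ and $y=1$, it is negative in between.

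*The segment $y=b$.* Here $0<S<2\pi$. So $\operatorname{Im}h$ increases to its value $0$ at $\alpha$, and is negative.

*The segment $y=1$.* Here $0<S<5\pi/2$ and

$$\partial_\nu S\ge\frac2{1+(s-\nu)^2}-\frac2{4+\nu^2}>0 .$$

So $\partial_\nu\operatorname{Im}h$ can change sign only once, from positive to negative. Since $\operatorname{Im}h$ vanishes at $i$ and is positive at $a+i$, it is positive in between.

By (6), the zero set of $\operatorname{Im}h$ in $\mathbb C^+$ has three ends at $\alpha$ and one end at each of $i$, $s$ and $\infty$. It has no loops, by the maximum principle. The signs just found force it to consist of three arcs from $\alpha$:

- $\Sigma_i$ goes to $i$, inside the rectangle $0<\nu<a$, $b<y<1$;
- $\Sigma_0$ goes to $s$, inside $\nu>a$;
- $\Sigma_\infty$ goes to $\infty$, inside $\nu>a$.

Now move the cut back to the band $\Sigma_0\cup\bar\Sigma_0$. Then $\operatorname{Im}h>0$ in the region $U_+$ to the left of $\Sigma_i\cup\Sigma_\infty$, which contains the second quadrant. It is negative in the region $U_{\rm out}$ to the right of $\Sigma_0\cup\Sigma_\infty$. It is also negative in the remaining bounded region $U_{\rm in}$.

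For $\xi>\xi_o$, $\Theta$ has the real stationary points $s_\pm=(\xi\pm\sqrt{\xi^2-32})/8$. The chart is the same, except that $\Sigma_0$ is absent, $\Sigma_i$ starts at $s_-$, and $\Sigma_\infty$ starts at $s_+$ [3].

**Proof of Theorem 1.** On the torus defined by $\gamma$, a holomorphic differential with zero period around $\mathcal I$ vanishes. We use this fact twice.

First, suppose a variation $\delta\alpha$ at fixed $\xi$ preserves (7) to first order. Then $\delta(dh)$ is such a differential. Its leading coefficient at $\alpha$ is a nonzero multiple of $\delta\alpha$, so $\delta\alpha=0$. By the implicit function theorem, $\alpha$ is real-analytic in $\xi$.

Second, the function $h+2\gamma-(\xi-2a)\partial_\xi h$ is bounded, including at infinity, and it vanishes at $i$. Its differential is again of this type. Hence

$$(\xi-2a)\,\partial_\xi h=h+2\gamma,\qquad \xi-2a>0. \tag{13}$$

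Differentiating (13) in $k$ at $k=s$, to the right of the band, gives $ds/d\xi>0$, because $\partial_k\gamma>0$ and $\partial_k^2h<0$ there.

*Transversality.* We claim that $\operatorname{Im}\gamma>0$ on $\Sigma_\infty$, on $\Sigma_i$, and on the right side of $\Sigma_0$, away from the endpoints. On $\Sigma_\infty$ and $\Sigma_0$, $\gamma=\lambda\varrho$ is a product of two numbers in the first quadrant. On $\Sigma_i$ we have $\pi/2<\arg\gamma<3\pi/2$, and

$$\begin{aligned}\frac{\operatorname{Im}\gamma^2}{2y}&=\nu(a-\nu)(a-2\nu)-\nu(y^2-b^2)-(a-\nu)(1-y^2)\\ &\le\min(\nu,a-\nu)\,\big(a^2-1+b^2\big)<0 .\end{aligned}$$

This proves the claim. By (13), as $\xi$ increases a fixed point can change region only in the directions

$$U_{\rm out}\to U_+,\qquad U_{\rm out}\to U_{\rm in},\qquad U_{\rm in}\to U_+,$$

and each crossing is transversal.

*The ends.* As $\xi\downarrow0$, $h\to-2(k^2+1)$ in both open quadrants. So $H$ is continuous at $0$, and $k_o\in U_{\rm out}$ for small $\xi>0$. For $\xi\le0$ we have $H<0$, because the second quadrant lies in $U_+$.

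As $\xi\uparrow\xi_o$, $h\to\Theta$. On a small semicircle about $1/\sqrt2$, $\operatorname{Im}h$ then has exactly two nonreal zeros. These belong to $\Sigma_i$ and $\Sigma_\infty$, so $\Sigma_0$ shrinks to a point. By (13) and reflection, $H$ is $C^1$ at $\pm\xi_o$, with $H'=\kappa>0$ there.

It follows that $H$ changes sign exactly once. It has at most one further zero, at a crossing of $\Sigma_0$. There $\operatorname{Im}h$ is replaced by minus its analytic continuation, and (13) gives the stated corner.

*The region $D_w$.* Consider the points of the quadrant, off the trajectory of $\alpha$, that cross $\Sigma_0$. This set is open by transversality, and relatively closed by the behavior at the two ends. It is nonempty, since it contains points near $s(\xi)$ for small $\xi$. It is bounded, because on a large semicircle the only nonreal zero of $\operatorname{Im}h$ belongs to $\Sigma_\infty$.

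The trajectory of $\alpha$ is a simple arc, since $\alpha$ determines $\xi$. So its complement in the quadrant has two components, and the set in question is $D_w$.

*Slowing down.* Fix $0<\xi<\xi_o$ and let $F=\operatorname{Im}(h-\Theta)$. Near $\Sigma_0$, $\operatorname{Im}h$ is minus the modulus of a harmonic function. Hence $F$ is superharmonic in $\mathbb C^+\setminus\mathcal I$, and not harmonic. It vanishes on $\mathbb R$ and at infinity, and it continues harmonically across $\mathcal I$ as $-F$.

Define $F^\pm(k)=F(k)\pm F(-\bar k)$ in the first quadrant, and extend both evenly in $\nu$. Then $F^+$ is superharmonic in $\mathbb C^+\setminus\mathcal I$, and $F^-$ is superharmonic in $\mathbb C^+\setminus i[1,\infty)$. Both have zero boundary values, so both are positive.

Therefore $F>0$ in the first quadrant, that is, $H(\xi)>\kappa(\xi-V_o)$. If $V_o<\xi_o$, this gives $H(V_o)>0$, and so $V<V_o$. ∎

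**Long-time asymptotics of the Jost function.** We follow the scheme of [3]. As in [9], we arrange it so that the eigenvalues of $u$ never appear as poles.

Let $\Xi$ consist of $0$, $\pm\xi_o$, the values $\xi>0$ for which $A$ vanishes on the closed arc $\Sigma_\infty$ or $B$ vanishes on the closed arc $\Sigma_0$, and the negatives of the corresponding values for $u(-x,t)$.

By (a), only finitely many zeros of $A$ and $B$ are involved. Each nonreal zero lies on the arcs for finitely many $\xi$, by transversality. The same is true of real zeros, because $s$ and $s_+$ increase. Hence $\Xi$ is finite.

Let $\xi\in(0,\xi_o)\setminus\Xi$. Choose four contours that avoid $k_o$:

- $\Gamma_1\subset U_+$, from $\alpha$ to $\infty e^{3\pi i/4}$;
- $\Gamma_2\subset U_{\rm out}$, from $\alpha$ to $\infty e^{\pi i/4}$;
- $\Gamma_3\subset U_{\rm in}$ and $\Gamma_4\subset U_{\rm out}$, from $s$ to $\alpha$.

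Take them so that $A\ne0$ in the closed region between $\Gamma_1$ and $\Gamma_2$, and $B\ne0$ in the closed region between $\Gamma_3$ and $\Gamma_4$. These choices can be made locally uniformly in $\xi$.

Define a matrix $Y$ of determinant one by the table below, and by $Y=\sigma Y^*\sigma^{-1}$ in $\mathbb C^-$. The last column follows from (2) and gives $f=Y(c_1,c_2)^T$.

| Region | $Y$ | $(c_1,c_2)$ |
|---|---|---|
| left of $\Gamma_1\cup\Gamma_3$ | $(f,\tilde f)$ | $(1,0)$ |
| between $\Gamma_1$ and $\Sigma_\infty$ | $(f,g/A)$ | $(1,0)$ |
| between $\Sigma_\infty$ and $\Gamma_2$ | $(f/A,g)$ | $(A,0)$ |
| between $\Gamma_3$ and $\Sigma_0$ | $(g/B,\tilde f)$ | $(1,-A/B)$ |
| between $\Sigma_0$ and $\Gamma_4$ | $(-\tilde f/B,g)$ | $(A,1/B)$ |
| right of $\Gamma_2\cup\Gamma_4$ | $(\tilde g,g)$ | $(A,B^*)$ |

The matrix $Y$ has no poles and no jump on $\mathbb R$. By (a) and (2), $Ye^{-it\Theta\sigma_3}\to I$ at infinity. Its jumps are

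$$-i\sigma_1\ \text{ on }\mathcal I,\qquad A^{\sigma_3}\ \text{ on }\Sigma_\infty,\qquad \begin{pmatrix}0&-B\\1/B&0\end{pmatrix}\ \text{ on }\Sigma_0 .$$

On the $\Gamma_j$ the jumps are unipotent. Up to sign, the nontrivial entry is $B/A$ in position $(1,2)$ on $\Gamma_1$. It is $B^*/A$, $A/B$ and $A^*/B$ in position $(2,1)$ on $\Gamma_2$, $\Gamma_3$ and $\Gamma_4$ respectively.

Next define

$$\begin{aligned}\log D=\frac{\gamma(k)}{2\pi i}\bigg[&\int_{\Sigma_\infty}\frac{\log A}{\gamma\,(z-k)}dz-\int_{\bar\Sigma_\infty}\frac{\log A^*}{\gamma\,(z-k)}dz\\ &+\int_{\Sigma_0}\frac{i\omega-\log B}{\gamma_+(z-k)}dz+\int_{\bar\Sigma_0}\frac{i\omega+\log B^*}{\gamma_+(z-k)}dz\bigg].\end{aligned} \tag{14}$$

The logarithms are continuous along the arcs, and $\log A\to0$ at infinity. The constant $\omega$ is chosen so that $D$ has a finite limit $D_\infty$ at infinity. This is a real linear equation, and the coefficient of $\omega$ is a nonzero period of $dz/\gamma$. So $\omega$ is real, $D^*=1/D$, and $|D_\infty|=1$.

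The jump relations are $D_+=D_-A$ on $\Sigma_\infty$, $D_+D_-=e^{i\omega}/B$ on $\Sigma_0$, and $D_+D_-=1$ on $\mathcal I$. Both $D$ and $1/D$ are bounded. At $s$ this holds because the numerator in (14) jumps by the real number $\log|B(s)|^2$.

Put

$$\chi=th_\infty+\arg D_\infty,\qquad N=e^{i\chi\sigma_3}\,Y\,(De^{ith})^{-\sigma_3}.$$

Then $N\to I$ at infinity, and $N$ has no jump on $\Sigma_\infty$. On $\mathcal I$ and on the band it has the jumps of $W$ in (c), with $\varphi=t\Omega+\omega-\pi/2$. By the sign chart and (a), its other jumps are exponentially close to $I$ outside small disks around $\alpha$, $\bar\alpha$ and $s$.

*Near $\alpha$.* Let $\Gamma_2$ and $\Gamma_4$ coincide in the disk. Multiply $Y$ on the right by $\operatorname{diag}(B,A)$ to the left of $\Sigma_0\cup\Sigma_\infty$, and by $\operatorname{diag}(AB,1)$ to its right. The columns become, up to sign, two of the three functions $Bf$, $A\tilde f$ and $g=Bf+A\tilde f$. The jumps are then the constant jumps of the Airy problem. Also $h-h(\alpha)$ vanishes exactly like $(k-\alpha)^{3/2}$. So the Airy parametrix applies, and $\bar\alpha$ follows by symmetry.

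*Near $s$.* Multiply $Y$ by the band jump on the right of the band. Then $h$ continues analytically and has a simple stationary point at $s$. One obtains the focusing cross problem with coefficient $r=A/B$ and diagonal factor $1+rr^*=1/(BB^*)$. So the parabolic cylinder parametrix applies.

The ratio $\mathcal E$ of $N$ to the assembled parametrix has removable singularities at $\pm i$ and solves a small-norm problem. Thus, outside the disks, $N=\mathcal EW$, where $\det\mathcal E=1$ and $\mathcal E=I+O(t^{-1/2})$ away from the $\Gamma_j$ and the circles. The $1/k$ coefficient of $\mathcal E$ is also $O(t^{-1/2})$. Hence

$$u=e^{-2i\chi}u_{\rm mod}+O(t^{-1/2}), \tag{15}$$

and in a fixed disk about $k_o$,

$$f=e^{-i\chi\sigma_3}\,\mathcal EWv,\qquad v=\big(d_1e^{ith},\,d_2e^{-ith}\big)^T,\qquad d_1=c_1D,\quad d_2=c_2/D. \tag{16}$$

We set $d=d_1(k_o)$, which is nonzero. The function $d_1$ is analytic across $\Sigma_\infty$. Near the band, all quantities are continued from the side on which $k_o$ lies. The table shows that $d_2=0$ unless $H<0$ or $\xi=\xi_w$.

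For $\xi>\xi_o$ the argument is simpler. The arcs $\Sigma_0$, $\Gamma_3$, $\Gamma_4$ are absent, and $\Gamma_1$, $\Gamma_2$ start at $s_+$. One replaces $\gamma$ by $\lambda$ in (14) and takes $W=E$. The only local problem is the cross at $s_+$, with $r=B/A$.

For $\xi<0$, let a check denote quantities belonging to $u(-x,t)$. Then

$$f(x,t,k)=\sigma_1\overline{\check g(-x,t,-\bar k)},\qquad \check A(-\bar k)=\overline{A(k)} .$$

The point $-\bar k_o$ lies in $U_+$. There $\check g$ equals $\check A$ times the second column of $\check Y$, plus a multiple of the first column. This gives (15) and (16) again, with $W(k)=\sigma_1\overline{\check W(-\bar k)}\sigma_1$ and $d\ne0$.

**Proofs of Theorems 2 and 4.** Put $P=\mathcal EW$. Since $\det P=1$, formula (16) gives exactly

$$m=\det(v,v')+\det(v,P^{-1}P'v),$$

$$\det(v,v')=d_1d_2'-d_2d_1'-2it\,d_1d_2\,\partial_kh . \tag{17}$$

Cauchy's estimate gives $\mathcal E'=O(t^{-1/2})$ at $k_o$.

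Away from $\xi_w$, either $v_2=0$, or $v_1$ is exponentially large and $v_2$ is exponentially small. In both cases

$$f=v_1e^{-i\chi\sigma_3}\big(w+O(t^{-1/2})\big),\qquad m=v_1^2\big(\det(w,w')+O(t^{-1/2})\big).$$

These relations do not involve $c$, and $|w|\asymp1$. Now (4), (15), (F1) and (F3) give (8), uniformly in $c$. The two bounds on $\mathcal S$ follow from (F2) and (F3).

To identify $\mathcal S(\infty)$, let $G$ be the dressing matrix built from $w$ with $1/\zeta=0$, and put $\mathfrak b=(k-k_o)/(k-\bar k_o)$. The first column of $GW$ vanishes at $k_o$, so $GW\mathfrak b^{-\sigma_3}$ has no poles. Its jumps differ from those of $W$ by factors $\mathfrak b^{\pm2}$. A scalar function of the type (14) removes these factors, at the cost of a real shift of $\varphi$ and a constant phase. So $u_{\rm mod}+\mathcal S(\infty)$ is a shifted background wave. This proves Theorem 2 and the remarks after it.

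Near $\xi_w$, the table gives $d_1d_2=A/B$ on the right of the band and $d_1d_2=-A/B$ on the left. The derivative $\partial_kh$ also changes sign across the band. Hence $d_1d_2\,\partial_kh$ is smooth in $\xi$ at $\xi_w$.

By Theorem 1, $t|\xi-\xi_w|\asymp t|H|$. Also $|v_1|^2\asymp n\asymp e^{2t|H|}$ and $|v_2|\le C/|v_1|$. So (16) and (17) give

$$1/c-m=\Lambda-v_1^2\big(\det(w,w')+O(t^{-1/2})\big)+O(1+t|H|),$$

$$f=v_1e^{-i\chi\sigma_3}\big(w+O(t^{-1/2}+e^{-2t|H|})\big).$$

In particular $1/c-m=\Lambda+O(n)$. Then (F2) gives $|q-u|\le Ce^{2t|H|}/|\Lambda|$.

Where $e^{2t|H|}\le|\Lambda|^{1/2}$, both $q-u$ and $\mathcal S(\zeta)$ are $O(|\Lambda|^{-1/2})$, and (15) gives the claim. Elsewhere, (F1) and (F3) give (8) with the additional error

$$O\big((1+t|H|)e^{-2t|H|}\big)=O\big(|\Lambda|^{-1/2}\log|\Lambda|\big).$$

This proves Theorem 4. Solving $|\zeta|=1$ gives (11). ∎

**Proof of Theorem 3.** On compact subsets of $\mathbb R\setminus\Xi$, formula (16) gives

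$$|f(k_o)|\asymp e^{-tH},\qquad |f(k)|\le Ce^{-tH}\ \text{ for }|k-k_o|\le1/t .$$

Since $Q$ is skew-Hermitian, the Lax equation implies

$$\big|\partial_x\log|f(k)|\big|\le\operatorname{Im}k .$$

So $t^{-1}\log|f|$ is Lipschitz in $\xi$, uniformly in $t$. The set $\Xi$ is finite and $H$ is continuous. Hence both estimates extend to all compact sets of $\xi$, with the constants replaced by $e^{o(t)}$. Cauchy's estimate on the circle $|k-k_o|=1/t$ then bounds $f'$. We obtain, locally uniformly in $T>0$,

$$|c|\,n=e^{2L\mathcal G+o(L)},\qquad |cm|\le e^{2L\mathcal G+o(L)}. \tag{18}$$

If $\mathcal G<0$, then $\tau\to1$, and (F2) gives $|q-u|\le4\operatorname{Im}k_o\,|c|n/\sqrt\tau$. This is (i).

By (F1) and (F3), $|q-u_\infty|\le C/(|c|n)$ everywhere. This gives (ii).

Finally, $\tau\to1$ where $\mathcal G<0$, and everywhere

$$|c|^2n^2\le\tau\le(1+|cm|)^2+|c|^2n^2 .$$

With (18), this shows that $L^{-1}\log\tau\to4\max(\mathcal G,0)$ locally uniformly. Applying $\partial_X^2$ and using (12) proves (iii). ∎
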